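\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diag}{diag}

\title{A Local Ratio Proof of Relative Errors for Frequent Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frequent Directions reads an $n \times d$ matrix $A$ row by row and keeps a deterministic $\ell \times d$ sketch $Q$. Ghashami and Phillips proved that for $\ell = \lceil k + k/\eps \rceil$ the top $k$ rows $Q_k$ of the sketch satisfy
\[
\|A - A_k\|_F^2 \leq \|A - \pi_{Q_k}(A)\|_F^2 \leq \|A\|_F^2 - \|Q_k\|_F^2 \leq (1+\eps)\|A - A_k\|_F^2 .
\]
We give a simpler proof of their theorem. The algorithm splits $A$ into the sketch and a collection of discarded pieces. On the sketch, the rowspace of $Q_k$ is the best $k$-dimensional subspace. On a discarded piece, \emph{every} $k$-dimensional subspace is within a factor $1+\eps$ of the best. Since costs add over the pieces, the theorem follows. All of its bounds are read off from a single identity.
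\end{abstract}

\section{Introduction}

A streaming algorithm sees each item of a large data set once and has room for only a small summary. Most of the input must therefore be thrown away, and the analysis has to explain why the loss is harmless. The usual explanation is that the loss is small: one bounds it, and then follows that bound through to the quantity of interest.

In this paper we use a different explanation for Liberty's Frequent Directions algorithm~\cite{Lib13}. What this algorithm throws away has almost no preference among the candidate solutions. So however much is thrown away, the best solution for what remains is nearly the best for the whole input. This gives a short and direct proof of the main theorem of Ghashami and Phillips~\cite{GP14}.

\subsection{Problem Statement and Related Work}

The rows $a_1, \ldots, a_n$ of an $n \times d$ matrix $A$ arrive one at a time. Given an integer $k \geq 1$ and $\eps \in (0,1)$, we want a subspace of dimension at most $k$ such that projecting $A$ onto it has squared error at most $(1+\eps)\|A - A_k\|_F^2$, where $A_k$ is a best rank $k$ approximation of $A$. We also want to estimate the optimal error to within the same factor.

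\paragraph{Existing proofs.}
Liberty~\cite{Lib13} proved an additive error bound for Frequent Directions, and Ghashami and Phillips~\cite{GP14} proved the two relative error bounds. Their argument, streamlined in the journal paper with Liberty and Woodruff~\cite{GLPW16}, has three stages.
\begin{enumerate}
\item[(i)] Relate $A$ to the sketch $Q$ through the total shrinkage $\Delta$, both in each direction and in Frobenius norm.
\item[(ii)] Derive an inequality with $\Delta$ on both sides, and solve it to get $\Delta \leq \|A - A_k\|_F^2/(\ell-k)$.
\item[(iii)] Pass from the singular vectors of $Q$ to those of $A$, losing $\Delta$ in each of $k$ directions, and substitute the bound from (ii).
\end{enumerate}
The simplest analysis we know of, and the closest to ours, is a later note of Liberty~\cite{Lib22}. It replaces (i) and (ii) by a short trace computation, and proves $\|A^TA - Q^TQ\|_2 \leq \|A-A_k\|_F^2/(\ell-k)$. It does not treat the two bounds on $Q_k$, and to reach them from its conclusion one still carries out (iii).

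\paragraph{Projection-cost preservation.}
Feldman, Schmidt, and Sohler~\cite{FSS13} and Cohen \emph{et al.}~\cite{CEMMP15} study sketches that preserve the cost of every rank $k$ projection up to a fixed additive constant and a factor $1+\eps$. Frequent Directions is known to give such a sketch; see~\cite[Table~1]{MM20} and the thesis cited there. Our inequality~(\ref{eq:every}) implies this property, for which we claim no novelty. The general criterion in~\cite{CEMMP15} takes as its input a bound of the kind proved in stage (ii).

\paragraph{Local ratio.}
The local ratio technique is due to Bar-Yehuda and Even~\cite{BE85}; see~\cite{BBFR04} for a survey. One repeatedly subtracts from the objective a piece on which all feasible solutions are approximately optimal, and then solves what is left. For weighted vertex cover, one subtracts the same weight $\delta$ from both ends of an edge, a piece on which every cover pays between $\delta$ and $2\delta$.

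\subsection{Our Results}

We prove the theorem of~\cite{GP14}, with the same algorithm and the same constants, as Theorem~\ref{thm:main}. The observation is that Frequent Directions is a local ratio algorithm: it subtracts the same weight $\delta$ from $\ell$ orthogonal directions, a piece on which every $k$-dimensional subspace pays between $(\ell-k)\delta$ and $\ell\delta$. We have not found this reading in the literature.

\paragraph{What is simpler.}
The proof has one identity (Lemma~\ref{lem:split}) and one estimate, namely $\ell - k \leq \cost \leq \ell$ on a discarded piece. Together they place the optimal error, the projection error, and the estimate $\|A\|_F^2 - \|Q_k\|_F^2$ in a single interval
\[
\big[\, \tau + (\ell-k)\Delta, \ \ \tau + \ell\Delta \,\big],
\]
where $\tau \geq 0$ is the optimal error for the sketch. The endpoints are within a factor $\ell/(\ell-k)$ whatever $\tau$ and $\Delta$ are. Thus there is no inequality to solve for $\Delta$, no bound on $\Delta$ to substitute, and no stage (iii). The two relative error bounds need no separate arguments.

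\paragraph{What is borrowed.}
The identity is the telescoping sum of~\cite{Lib13}, which appears in covariance form in~\cite{Lib22}. The lower estimate $\ell-k$ is also in~\cite{Lib22}. There the cost of the sketch is dropped at the end as a nonnegative term. We keep it, because it is the term that makes the lower bound match the trivial upper bound. Everything we use about the algorithm is proved below.

\subsection{Matrix Notation}

A \emph{$k$-projector} is a $d \times d$ orthogonal projection matrix $P$ of rank at most $k$; it has $\|P\|_F^2 \leq k$. Its cost on a matrix $M$ with $d$ columns is
\[
\cost(M,P) = \|M(I-P)\|_F^2 = \|M\|_F^2 - \|MP\|_F^2,
\]
where the second equality is the Pythagorean theorem. We write $\pi_B(M) = MP$ when $P$ projects onto the rowspace of $B$.

The only outside fact we need is that the truncated singular value decomposition is optimal~\cite{EY36}. That is, over all $k$-projectors, $\cost(M,P)$ is minimized by projecting onto the top $k$ right singular vectors of $M$, and the minimum is $\|M - M_k\|_F^2 = \|M\|_F^2 - \|M_k\|_F^2$.

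\section{Review of Related Algorithms}

We first show the idea on the heavy-hitters algorithm that inspired Frequent Directions; nothing later depends on this warm-up. We then describe Frequent Directions and prove the identity.

\subsection{Heavy-Hitters by Local Ratio}

One form of the Misra--Gries algorithm~\cite{MG82} counts the items of a stream, and decrements all positive counters whenever $\ell$ of them are positive. After $r$ such steps, the stream has been split into the items still counted and $r$ discarded groups, each of $\ell$ distinct items.

Charge a set of $k < \ell$ labels for every item it does not contain. On each group, any such set pays between $\ell-k$ and $\ell$. On the items still counted, the labels of the $k$ largest counters pay the least, say $\tau$. So every set pays at least $\tau + (\ell-k)r$ on the stream, while the largest counters pay at most $\tau + \ell r$. They are therefore optimal to within a factor $\ell/(\ell-k)$, a guarantee of the type proved by Berinde \emph{et al.}~\cite{BCIS09}.

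\subsection{Additive Error Frequent Directions}

\paragraph{Algorithm.}
Algorithm~\ref{alg:fd} inserts each row into the sketch and then lowers all $\ell$ squared singular values by the smallest one. Each $Q^i$ has orthogonal rows in order of nonincreasing norm, and its last row is zero.

We assume $d \geq \ell$, so that the $d \times \ell$ matrix $Y_i$ has orthonormal columns. If $d < \ell$, then $s_\ell = 0$ in every round and nothing is subtracted; padding $A$ with zero columns, in the analysis only, covers this case.

\begin{algorithm}[ht]
\caption{\label{alg:fd} Frequent Directions (Liberty~\cite{Lib13})}
\begin{algorithmic}
\STATE $Q^0 \leftarrow$ the $\ell \times d$ zero matrix
\FOR{$i = 1, \ldots, n$}
  \STATE $Q_+ \leftarrow Q^{i-1}$ with $a_i$ written into its last row
  \STATE Compute the thin SVD $Q_+ = Z S Y_i^T$, where $S = \diag(s_1, \ldots, s_\ell)$ and $s_1 \geq \cdots \geq s_\ell$
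  \STATE $\delta_i \leftarrow s_\ell^2$
  \STATE $Q^i \leftarrow (S^2 - \delta_i I)^{1/2}\, Y_i^T$
\ENDFOR
\STATE \textbf{return} $Q = Q^n$
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis.}
The piece discarded in round $i$ is $\sqrt{\delta_i}\, Y_i^T$, in the following sense.

\begin{lemma}\label{lem:split}
For every matrix $X$ with $d$ rows,
\[
\|AX\|_F^2 = \|QX\|_F^2 + \sum_{i=1}^n \delta_i \|Y_i^T X\|_F^2 .
\]
\end{lemma}
\begin{proof}
In round $i$ the overwritten row is zero and $Z$ is orthogonal, so
\[
\|Q^{i-1}X\|_F^2 + \|a_i X\|^2 = \|Q_+X\|_F^2 = \|S Y_i^T X\|_F^2 = \|Q^i X\|_F^2 + \delta_i \|Y_i^T X\|_F^2 .
\]
Sum over $i$.
\end{proof}

Let $\Delta = \sum_i \delta_i$. Taking $X = I$ gives
\begin{equation}\label{eq:mass}
\|A\|_F^2 = \|Q\|_F^2 + \ell\Delta .
\end{equation}
Taking $X$ to be a unit vector $x$, for which $0 \leq \|Y_i^Tx\|^2 \leq 1$, then gives Liberty's additive bound
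\begin{equation}\label{eq:add}
0 \leq \|Ax\|^2 - \|Qx\|^2 \leq \Delta \leq \|A\|_F^2/\ell .
\end{equation}

\section{Relative Error Bounds by Local Ratio}

The relative error bounds come from taking $X = I - P$. Fix $k < \ell$, and let $Q_k$ consist of the top $k$ rows of $Q$. The rows of $Q$ are orthogonal and sorted by norm, so the projector onto the rowspace of $Q_k$ has the least cost on $Q$ among all $k$-projectors. This cost is $\tau = \|Q\|_F^2 - \|Q_k\|_F^2 \geq 0$.

\begin{lemma}\label{lem:interval}
\[
\tau + (\ell-k)\Delta \ \leq\ \|A - A_k\|_F^2 \ \leq\ \|A - \pi_{Q_k}(A)\|_F^2 \ \leq\ \tau + \ell\Delta \ =\ \|A\|_F^2 - \|Q_k\|_F^2 .
\]
\end{lemma}
\begin{proof}
For any $k$-projector $P$ we have $\|Y_i^TP\|_F^2 \leq \|P\|_F^2 \leq k$, so $\cost(Y_i^T,P) = \ell - \|Y_i^TP\|_F^2$ lies between $\ell-k$ and $\ell$. Lemma~\ref{lem:split} with $X = I-P$ therefore gives
\begin{equation}\label{eq:every}
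\cost(Q,P) + (\ell-k)\Delta \ \leq\ \cost(A,P) \ \leq\ \cost(Q,P) + \ell\Delta .
\end{equation}
Use the left side with the best $P$ for $A$, which like every $P$ has $\cost(Q,P) \geq \tau$. Use the right side with the projector onto the rowspace of $Q_k$, which has $\cost(Q,P) = \tau$. The middle inequality of the lemma is the optimality of $A_k$, and the equality is~(\ref{eq:mass}).
\end{proof}

We can now state the full theorem.

\begin{theorem}[Ghashami and Phillips~\cite{GP14}]\label{thm:main}
Let $A$ be an $n \times d$ matrix and let $\ell = \lceil k + k/\eps \rceil$. Algorithm~\ref{alg:fd} takes $O(nd\ell^2) = O(ndk^2/\eps^2)$ time. Its $\ell \times d$ output $Q$ satisfies
\[
0 \leq \|Ax\|^2 - \|Qx\|^2 \leq \|A\|_F^2/\ell
\]
for all unit vectors $x \in \R^d$, and the $k \times d$ matrix $Q_k$ satisfies
\[
\|A - \pi_{Q_k}(A)\|_F^2 \leq (1+\eps)\|A - A_k\|_F^2
\]
and
\[
\|A\|_F^2 - \|A_k\|_F^2 \leq \|A\|_F^2 - \|Q_k\|_F^2 \leq (1+\eps)\big(\|A\|_F^2 - \|A_k\|_F^2\big).
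\]
\end{theorem}
\begin{proof}
Each round is dominated by one SVD of an $\ell \times d$ matrix, which takes $O(d\ell^2)$ time. The first bound is~(\ref{eq:add}). Since $\ell \leq (1+\eps)(\ell-k)$, the right end of Lemma~\ref{lem:interval} is at most $1+\eps$ times its left end. As $\|A-A_k\|_F^2 = \|A\|_F^2 - \|A_k\|_F^2$, this gives the other two bounds.
\end{proof}

The sharper additive bound $\|Ax\|^2 - \|Qx\|^2 \leq \|A-A_k\|_F^2/(\ell-k)$ of~\cite{GLPW16,Lib22} is a by-product: combine~(\ref{eq:add}) with the first inequality of Lemma~\ref{lem:interval}.

The same proof covers the faster, batched version of the algorithm~\cite{Lib13,GLPW16}. That version has a buffer of $m > \ell$ rows. When the buffer is full, and once at the end, it computes an SVD $ZSY^T$ and replaces each $s_j^2$ by $\max(s_j^2 - s_\ell^2, 0)$. The discarded piece is now $D = \diag(\min(s_j,s_\ell))\,Y^T$, and Lemma~\ref{lem:split} holds with terms $\|DX\|_F^2$. Define $\delta = \|D\|_F^2/\ell$, so that $\delta \geq s_\ell^2 = \|D\|_2^2$. Then
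\[
\|D\|_F^2 = \ell\delta, \qquad \|Dx\|^2 \leq \delta, \qquad \|DP\|_F^2 \leq k\delta
\]
for unit vectors $x$ and $k$-projectors $P$, and these are the only facts about a piece that we used. Each SVD frees more than $m - \ell$ rows. So with $m = \lceil c\ell \rceil$ for a constant $c > 1$, and $n \geq \ell$, the same bounds hold in $O(nd\ell) = O(ndk/\eps)$ time.

\section{No Smaller Ratio for Frequent Directions}

The proof charges the output the full price $\ell\delta_i$ on every discarded piece, and charges the optimum only $(\ell-k)\delta_i$. This may look wasteful, but the factor $\ell/(\ell-k)$ cannot be lowered for Algorithm~\ref{alg:fd}.

\paragraph{Hard construction.}
Let $d = \ell + k$ and $0 < \eta < 1$. Stream the standard basis vectors $e_1, \ldots, e_\ell$, followed by $\eta e_{\ell+1}, \ldots, \eta e_{\ell+k}$. Round $\ell$ has $\delta_\ell = 1$ and empties the sketch, and every other round has $\delta_i = 0$. Hence $Q_k$ retains exactly the last $k$ rows, up to rotation, and
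\[
\|A - \pi_{Q_k}(A)\|_F^2 = \|A\|_F^2 - \|Q_k\|_F^2 = \ell,
\qquad
\|A - A_k\|_F^2 = \ell - k + k\eta^2 .
\]
As $\eta \to 0$, the ratio in both relative error bounds tends to $\ell/(\ell-k)$.

\end{document}
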